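\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{ccriterion}{Centralizer Criterion}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Push}{\mathcal{P}ush}
\DeclareMathOperator{\MCG}{Mod}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiple fiberings and pseudo-Anosov monodromy]
{Multiple fiberings and pseudo-Anosov monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct (1) a surface bundle over a surface with nonzero signature whose $n$-fold cyclic cover has at least $2^n$ fiberings, and for which every fibering of every finite cover has injective monodromy containing pseudo-Anosov elements, and (2) surface bundles over surfaces with arbitrarily many fiberings and with signature any prescribed multiple of four. This answers Salter's question of whether a $4$-manifold of nonzero signature can fiber in three or more ways.
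\end{abstract}

\maketitle

\section{Introduction}

A \emph{fibering} of a closed oriented $4$-manifold $X$ is a smooth bundle map $p\colon X \to B$ whose base and fiber are closed, connected, orientable surfaces of genus at least two. We identify two fiberings when their fibers determine the same subgroup of $\pi_1(X)$. Johnson \cite{Johnson} proved that $X$ has only finitely many fiberings. Products have two, and so do the bundles of nonzero signature found by Atiyah \cite{Atiyah} and Kodaira \cite{Kodaira}; see Chen \cite{Chen} for the exact count.

Salter \cite{Salter} gave the first examples with three or more fiberings, and showed that the number can be exponential in the Euler characteristic. His manifolds are section sums of products. As a result they have signature zero, and their monodromy groups preserve a multicurve in the fiber, so they contain no pseudo-Anosov element. Salter points out this reducibility, and he asks whether a $4$-manifold of nonzero signature can have three or more fiberings \cite[Question 3.3]{Salter}. In this article we remove both restrictions at once.

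\begin{thm} \label{mainthm1}
There is a closed oriented $4$-manifold $M$ of positive signature with the following properties.
\begin{enumerate}
\item For each $n \geq 1$, there is an $n$-fold cyclic cover $M_n$ of $M$ with at least $2^n$ fiberings.
\item For every fibering of every finite cover of $M$, the monodromy is injective and its image contains pseudo-Anosov elements.
\end{enumerate}
\end{thm}

The Euler characteristic and the signature of $M_n$ are linear in $n$. So the number of fiberings can still be exponential in the Euler characteristic when the ratio of signature to Euler characteristic is a fixed positive number. By property (2), none of these fiberings is a nontrivial fiber sum or section sum; see \cite{BMIndecomposable}. This property covers all fiberings, and not only the ones that we construct. Theorem~\ref{mainthm1} can be compared with the fact that a closed hyperbolic $3$-manifold has finite covers with arbitrarily many fibered faces \cite{DR, LongReid, AgolCriteria, AgolHaken}.

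Our starting point is the unit tangent bundle subgroup of the mapping class group, as used by Baykur and Margalit \cite{BMTorelli}. Pushing a disk around a surface $\Sigma$ of genus $h$ expresses the $(2h-2)$nd power of the boundary twist as a product of $h$ commutators, and they realize these twists as the singular fibers of a Lefschetz fibration over $\Sigma$. If one pushes two disks with opposite orientations and joins them by a tube, the twists cancel. The result is a surface bundle that contains a copy of the unit tangent bundle $\UT(\Sigma)$, which we call a \emph{neck}. A monodromy of this kind was considered by Korkmaz, and Salter observed that the projections of $\Sigma \times \Sigma$ on the two sides of a neck can be chosen independently \cite{Salter}.

The neck is thus the source of the fiberings, and also of the reducibility. Our new ingredient is a surface that crosses the neck along a closed orbit of the geodesic flow and is a section of all the fiberings simultaneously. In a cover branched along this surface, the fiberings survive and the invariant curve does not. The passage to a branched cover follows Atiyah and Kodaira. The use of graphs of surface homeomorphisms to produce pseudo-Anosov braids, which are then lifted to a branched cover, also appears in the work of Kent and Leininger \cite{KL}.

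The signature of a surface bundle over a surface is divisible by four \cite{Meyer}. A variation on our section shows that having many fiberings imposes no further condition.

\begin{thm} \label{mainthm2}
For each pair of integers $k$ and $n \geq 1$, there is a closed oriented $4$-manifold of signature $4k$ with at least $n$ fiberings.
\end{thm}

The bundles in Theorem~\ref{mainthm2} are section sums, and so their monodromy groups are reducible.

Salter poses the signature question as a generalization of the corresponding question for complex surfaces. Our examples do not bear on the complex case, as our last theorem shows.

\begin{thm} \label{mainthm3}
With either orientation, the manifold $M_n$ carries at least $2^n$ symplectic forms with pairwise distinct canonical classes. No finite cover of $M$ admits a complex structure.
\end{thm}

Theorem~\ref{mainthm2} is proved in Section~\ref{Sec: Sections}, and Theorems~\ref{mainthm1} and~\ref{mainthm3} are proved in Section~\ref{Sec: Irreducible}.

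\section{Background} \label{Sec: Background}

We collect here the facts we need about mapping class groups and branched covers, and we give a criterion that lets us compare the monodromies of different fiberings.

\subsection{Mapping class groups}
Let $F$ be a closed oriented surface of genus at least two. We write $\MCG(F)$ for its mapping class group and $\MCG(F,z)$ for the version with a marked point $z$. A simple closed curve is \emph{essential} if it does not bound a disk containing at most one marked point. We refer to \cite{FM} for the following standard facts.

A mapping class is pseudo-Anosov if and only if no positive power of it fixes an essential curve. A pseudo-Anosov class has no periodic essential arcs, and in the closed case it has no periodic nontrivial conjugacy classes in $\pi_1(F)$. The point-pushing map
\[ \Push \colon \pi_1(F,z) \to \MCG(F,z) \]
is injective. A theorem of Kra \cite{Kra} says that $\Push(\gamma)$ is pseudo-Anosov if and only if $\gamma$ \emph{fills}, that is, if and only if $\gamma$ has nonzero geometric intersection with every essential curve in $F$. A theorem of Ivanov \cite{Ivanov} says that a subgroup of $\MCG(F)$ with no finite orbit of essential curves contains a pseudo-Anosov element.

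In $\pi_1(F)$, centralizers of nontrivial elements are cyclic, subgroups of infinite index are free, and roots are unique. By uniqueness of roots, an automorphism that fixes a finite index subgroup pointwise is the identity.

\subsection{Fiberings and monodromies}
A fibering $p \colon X \to B$ with fiber $F$ gives an exact sequence
\[ 1 \to \pi_1(F) \to \pi_1(X) \stackrel{p_\star}{\to} \pi_1(B) \to 1. \]
Two fiberings are distinct when the kernels of the maps $p_\star$ are distinct. This is the convention of \cite{Salter, Chen}. The monodromy $\pi_1(B) \to \MCG(F)$ records the outer action of $\pi_1(B)$ on $\pi_1(F)$. If $s$ is a section meeting $F$ at $z$, the monodromy lifts to $\MCG(F,z)$, and the lift of $\gamma$ acts on $\pi_1(F,z)$ as conjugation by $s_\star(\gamma)$. The order in which mapping classes are composed will play no role.

If $V$ is the vertical tangent bundle, the signature theorem gives $3\sigma(X) = e(V)^2$. If $S$ is the image of a section, then $V|_S$ is its normal bundle, and so $e(V) \cdot S = S^2$.

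\subsection{Unit tangent bundle subgroups} \label{sec:UT}
Let $\Sigma$ be a closed oriented surface of genus $h \geq 2$. The group $\pi_1(\UT(\Sigma))$ is a central extension of $\pi_1(\Sigma)$ by the class $t$ of the circle fiber, with the relation
\[ [\widetilde\alpha_1,\widetilde\beta_1] \cdots [\widetilde\alpha_h,\widetilde\beta_h] = t^{2h-2}. \]
It acts on the complement of a disk in $\Sigma$ by pushing the disk, and $t$ acts as the boundary twist; see \cite[Section 3.1]{BMTorelli}.

Now let $\iota$ be an orientation-reversing involution of $\Sigma$ without fixed points, and let $F$ be obtained from $\Sigma$ by attaching a tube at $x$ and $\iota x$. Call the core curve of the tube $b$. Then $\pi_1(\UT(\Sigma))$ acts on $F$ by pushing both feet of the tube, and $t$ acts as $T_bT_b^{-1}=1$, where $T_b$ is the Dehn twist about $b$. We obtain a homomorphism $\pi_1(\Sigma) \to \MCG(F)$. In Section~\ref{sec:X} we build the total space of the corresponding bundle directly.

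\subsection{Branched covers} \label{sec:branched}
Suppose that $f \colon M \to X$ is a connected finite cover branched along a surface $S$, and that $q \colon X \to B$ is a fibering whose restriction to $S$ is a local diffeomorphism. Then $q \circ f$ is a submersion: this is clear off $f^{-1}(S)$, and along $f^{-1}(S)$ its restriction to that surface is already a local diffeomorphism. Hence $q \circ f$ is the composition of a fibering of $M$ with a finite cover of $B$. We call this the \emph{lifted fibering}. Its fiber subgroup is the kernel of $(q \circ f)_\star$.

\begin{lemma} \label{lemma:branched}
Let $p \colon X \to B$ be a fibering, let $S$ be the image of a section, and let $K$ be a finite index subgroup of $\pi_1(X)$. There is a connected regular cover $f \colon M \to X$, of finite degree $D$ and branched along $S$ with index $d \geq 2$, so that $f_\star \pi_1(M) \subseteq K$. It has the following properties.
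\begin{enumerate}
\item $3\sigma(M) = D\left(3\sigma(X) - (1-d^{-2})\,S^2\right)$.
\item If the monodromy of $p$ in $\MCG(F)$ is injective, then so is the monodromy of the lifted fibering.
\item If the monodromy of $p$ in $\MCG(F,z)$ contains a pseudo-Anosov element, then so does the monodromy of the lifted fibering.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(X \setminus S)$ is an extension of $\pi_1(B)$ by the free group $L=\pi_1(F \setminus z)$. Since $L$ has trivial center, $\pi_1(X \setminus S)$ embeds in $\Aut(L) \times \pi_1(B)$, and so it is residually finite \cite{Baumslag}. Choose a normal subgroup of finite index that maps into $K$ and does not contain the meridian of $S$. The corresponding cover completes to the desired branched cover. We complete it using a tubular neighborhood of $S$ whose disks lie in the fibers of $p$, so that $f$ has the form $w \mapsto w^d$ on these disks. Let $\widetilde F$ be the fiber of the lifted fibering and $\widetilde V$ its vertical tangent bundle.

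The vertical derivative of $f$ vanishes to order $d-1$ along $f^{-1}(S)$. Therefore
\[ e(\widetilde V) = f^\star\left(e(V) - (1-d^{-1})[S]\right). \]
Squaring and using $e(V) \cdot S = S^2$ gives (1).

If $\gamma$ lies in the kernel of the lifted monodromy, then some $g \in \pi_1(M)$ lying over $\gamma$ centralizes $\pi_1(\widetilde F)$. So $f_\star(g)$ centralizes a finite index subgroup of $\pi_1(F)$, and hence all of $\pi_1(F)$. This means that $\gamma$ has trivial monodromy in $\MCG(F)$, which proves (2).

Finally, if $\gamma$ has pseudo-Anosov monodromy in $\MCG(F,z)$, then some power of $\gamma$ lifts to the base of the lifted fibering. Its monodromy there is a lift of a pseudo-Anosov map through $\widetilde F \to F$. The only possible one-pronged singularity downstairs is at $z$, and every point over $z$ is ramified. So the lift is pseudo-Anosov on the closed surface $\widetilde F$, which proves (3).
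\end{proof}

\subsection{A criterion for irreducibility}
The next statement shows that property (2) of Theorem~\ref{mainthm1} only needs to be checked once. We write $\cd$ for cohomological dimension.

\begin{ccriterion}
The monodromy of a fibering of $X$ is injective and contains a pseudo-Anosov element if and only if the centralizer of each nontrivial element of $\pi_1(X)$ has cohomological dimension at most two.
\end{ccriterion}

\begin{proof}
Let $p \colon X \to B$ be the fibering, and write $N$ for its fiber subgroup. Suppose that the monodromy is injective and contains a pseudo-Anosov element. Let $C$ be the centralizer of some $g \neq 1$, and assume that $\cd C \geq 3$. We have
\[ \cd C \leq \cd (C \cap N) + \cd p_\star(C). \]
If $g \in N$, then $C \cap N$ is cyclic, and so $p_\star(C)$ has finite index in $\pi_1(B)$. Then the conjugacy class of $g$ in $N$ has a finite orbit under the monodromy, which is impossible. If $g \notin N$, then $p_\star(C)$ is cyclic, and so $C \cap N$ has finite index in $N$. Then $g$ centralizes $N$, and $p_\star(g)$ is a nontrivial element of the kernel of the monodromy. This is also impossible.

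Conversely, if the monodromy has a kernel, then some $g \notin N$ centralizes $N$. Its centralizer contains $N \times \Z$, which has dimension three. If the monodromy contains no pseudo-Anosov element, then by Ivanov's theorem a finite index subgroup of $\pi_1(B)$ fixes the conjugacy class of some nontrivial $g \in N$. The centralizer of $g$ is then an extension of a closed surface group by $\Z$, and it again has dimension three.
\end{proof}

The condition on centralizers does not refer to the fibering, and it is inherited by subgroups.

\section{Construction of fiberings with a common section} \label{Sec: Sections}

In this section we define a bundle $X$ and the fiberings of its cyclic covers. We then produce a section that crosses the neck, and we use it to prove Theorem~\ref{mainthm2}.

\subsection{The base surface} \label{sec:base}
Let $R$ be the rotation by $\pi/3$ of the hexagonal torus $\C/\Z[e^{i\pi/3}]$. Since $e^{i\pi/3}-1$ is a unit, the origin is the only fixed point of $R$. Delete a small round disk about the origin. Inside a round annulus bordering that disk, take the connected sum with six tori that are permuted cyclically by $R$. The result is a surface $H$ of genus $7$ with one boundary component, on which $R$ acts without fixed points.

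Let $\Sigma$ be the double of $H$, a closed surface of genus $14$. The rotation $R$ extends to $\Sigma$ and commutes with the reflection $\rho$ that exchanges the two halves. We set
\[ \iota = \rho R^3. \]
This is an orientation-reversing involution. It exchanges the two halves and rotates $\partial H$ by $\pi$, so it has no fixed points.

There are two $R$-invariant separating curves that we will use. The first is $c_0 = \partial H$. The second is a round circle $c_1$ in $H$ that encloses the deleted disk and the six handles. Let $c$ be either of these, and write $\Sigma = \Sigma_+ \cup_c \Sigma_-$, where $\Sigma_+$ is $H$ if $c=c_0$ and is the one-holed torus cut off by $c_1$ if $c=c_1$. Thus
\begin{equation} \label{eq:chi}
\chi(\Sigma_+)-\chi(\Sigma_-) = \begin{cases} 0 & \text{if } c=c_0, \\ 24 & \text{if } c=c_1. \end{cases}
\end{equation}

Choose a collar $(\R/2\pi\Z) \times [-1,1]$ of $c$ with coordinates $(\theta,s)$, so that $R(\theta,s)=(\theta+\pi/3,s)$ and $s \geq 0$ on $\Sigma_+$. When $c=c_1$ we take the collar inside the interior of $H$. Let $\kappa$ be a smooth nondecreasing function on $[-1,1]$ that equals $s$ near $0$ and equals $\pm\pi/3$ near $\pm 1$. Define a diffeomorphism $\phi$ of $\Sigma$ by
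\[ \phi(\theta,s) = (\theta+\kappa(s),s) \]
on the collar, by $\phi = R$ on the rest of $\Sigma_+$, and by $\phi = R^{-1}$ on the rest of $\Sigma_-$. It preserves $\Sigma_+$ and $\Sigma_-$, and it has the following properties:
\begin{enumerate}
\item[(a)] the fixed set of $\phi$ is $c$, and $\phi(\theta,s)=(\theta+s,s)$ near $c$;
\item[(b)] $\iota\phi$ has no fixed points;
\item[(c)] the restriction of $\phi^6$ to each of $\Sigma_\pm$ is a left or right Dehn twist about the boundary.
\end{enumerate}
For (b), note that $\iota\phi$ exchanges the two copies of $H$ and rotates $\partial H$ by $\pi$ or by $2\pi/3$.

Fix a Riemannian metric on $\Sigma$ that equals $d\theta^2+ds^2$ on the collar. We write $U = \UT(\Sigma)$, and $u \mapsto \bar u$ for the projection $U \to \Sigma$. We also fix $\delta>0$, smaller than the injectivity radius and small enough that
\begin{itemize}
\item $\iota$ and $\iota\phi$ move every point by more than $2\delta$, and
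\item the points that $\phi$ moves by less than $\delta$ are exactly the points of the collar with $|s|<\delta$, and $\kappa(s)=s$ there.
\end{itemize}

\subsection{The bundle and its cyclic covers} \label{sec:X}
Define the \emph{block}
\[ P = \{ (x,y) \in \Sigma \times \Sigma \mid y \neq x,\ y \neq \iota x \}, \]
with the product orientation. Let $X$ be the closed $4$-manifold obtained from $P$ and the \emph{neck} $U \times (-\delta,\delta)$ by the identifications
\[ (u,r) \sim \begin{cases} (\bar u,\ \exp(ru)) & \text{if } r>0, \\ (\bar u,\ \iota\exp(ru)) & \text{if } r<0. \end{cases} \]
The map $(u,r) \mapsto (\bar u,\exp(ru))$ is invariant under the orientation-reversing involution $(u,r) \mapsto (-u,-r)$. Since $\iota$ also reverses orientation, the orientation of $P$ extends over $X$.

The first coordinate defines a fibering $p \colon X \to \Sigma$. Its fiber $F$ over $x$ is obtained from $\Sigma$ by attaching a tube at $x$ and $\iota x$, as in Section~\ref{sec:UT}. The core $b$ of the tube is $F \cap (U \times \{0\})$.

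The diagonal and the graph of $\iota$ have self-intersection numbers $-26$ and $26$ in $\Sigma \times \Sigma$. So by Novikov additivity
\begin{equation} \label{eq:sigX}
\sigma(X) = \sigma(\Sigma \times \Sigma) - (-1) - 1 = 0.
\end{equation}

Intersection with $U \times \{0\}$ defines a surjection $\nu \colon \pi_1(X) \to \Z$. Let $X_n$ be the corresponding $n$-fold cyclic cover. It consists of blocks $P_k$ and necks $U_k \times (-\delta,\delta)$, for $k \in \Z/n\Z$. The negative half of the $k$th neck lies in $P_k$, and its positive half lies in $P_{k+1}$.

Let $E_n$ be the set of $\epsilon \in \{0,1\}^n$ with even sum. For $\epsilon \in E_n$ we set $j_k = \epsilon_1+\dots+\epsilon_{k-1}$, which is well defined modulo two for $k \in \Z/n\Z$. Write $q_0(x,y)=x$ and $q_1(x,y)=y$. We define $p_\epsilon \colon X_n \to \Sigma$ on the part of $P_k$ outside the necks by
\[ p_\epsilon = \iota^{j_k} \circ q_{\epsilon_k}, \]
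and on the $k$th neck by
\[ p_\epsilon(u,r) = \iota^{j_{k+1}} \exp(\lambda_k(r)\,u). \]
Here $\lambda_k \colon (-\delta,\delta) \to (-\delta,\delta)$ is a smooth function that equals $\epsilon_k r$ for $r \leq -\delta/2$ and equals $\epsilon_{k+1} r$ for $r \geq \delta/2$. For $\epsilon = 0$ we take $\lambda_k=0$, so that $p_0$ is the pullback of $p$. The following lemma is a variant of Salter's construction \cite[Section 2]{Salter}.

\begin{lemma} \label{lemma:fiberings}
The maps $p_\epsilon$ are fiberings of $X_n$. If $\epsilon \neq \epsilon'$, then there is a loop in $X_n$ that is nullhomotopic under one of $p_\epsilon$ and $p_{\epsilon'}$ and has infinite order under the other.
\end{lemma}

\begin{proof}
On the negative half of the $k$th neck we have
\[ \iota^{j_k} q_{\epsilon_k}(\bar u, \iota \exp(ru)) = \iota^{j_k+\epsilon_k}\exp(\epsilon_k r u). \]
On the positive half we have
\[ \iota^{j_{k+1}} q_{\epsilon_{k+1}}(\bar u,\exp(ru)) = \iota^{j_{k+1}}\exp(\epsilon_{k+1} r u). \]
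So the two formulas for $p_\epsilon$ agree where $|r| \geq \delta/2$, and $p_\epsilon$ is smooth.

On each slice $U_k \times \{r\}$, the map $p_\epsilon$ is the time $\lambda_k(r)$ map of the geodesic flow, followed by the projection to $\Sigma$ and a power of $\iota$. Hence $p_\epsilon$ is a submersion, and it is surjective on fundamental groups. It is therefore a bundle with connected fibers. The fibers are orientable, and they have genus $14n+1$ since $\chi(X_n)$ does not depend on $\epsilon$.

For the second statement, suppose that $\epsilon_k \neq \epsilon'_k$. Take a loop $\{x\} \times \alpha$ in $P_k$ that lies outside the necks, with $\alpha$ nontrivial in $\pi_1(\Sigma)$.
\end{proof}

\subsection{A section through the neck}
Define $\mathbf{s} \colon \Sigma \to X$ by
\[ \mathbf{s}(x) = \begin{cases} (x,\phi x) \in P & \text{if } x \in \Sigma_+ \setminus c, \\ (\partial_\theta|_x,\, 0) \in U \times \{0\} & \text{if } x \in c, \\ (x,\iota\phi x) \in P & \text{if } x \in \Sigma_- \setminus c. \end{cases} \]
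The first and last values lie in $P$ by (a) and (b). By our choice of $\delta$, the point $\mathbf{s}(x)$ lies in the neck exactly when $x=(\theta,s)$ with $|s|<\delta$. In that case $\phi(x) = \exp(s\,\partial_\theta|_x)$, and so
\begin{equation} \label{eq:neck}
\mathbf{s}(x) = (\partial_\theta|_x,\, s) \in U \times (-\delta,\delta).
\end{equation}
Thus $\mathbf{s}$ is a smooth section of $p$. Let $S$ be its image, oriented by $p$. The preimage of $S$ in $X_n$ has $n$ components. We denote by $S_k$ the one that crosses the $k$th neck.

\begin{lemma} \label{lemma:section}
For each $\epsilon \in E_n$ and each $k$, the restriction of $p_\epsilon$ to $S_k$ is a diffeomorphism of degree $(-1)^{j_{k+1}}$. Moreover $S_k^2 = S^2 = \chi(\Sigma_+)-\chi(\Sigma_-)$.
\end{lemma}

\begin{proof}
We parametrize $S_k$ by $\Sigma$, using $\mathbf{s}$. Outside the neck, the part of $S_k$ over $\Sigma_-$ lies in $P_k$, and there $p_\epsilon$ is
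\[ \iota^{j_k}(\iota\phi)^{\epsilon_k} = \iota^{j_{k+1}}\phi^{\epsilon_k}. \]
The part over $\Sigma_+$ lies in $P_{k+1}$, and there $p_\epsilon$ is $\iota^{j_{k+1}}\phi^{\epsilon_{k+1}}$. Inside the neck, \eqref{eq:neck} shows that $p_\epsilon$ is
\[ (\theta,s) \mapsto \iota^{j_{k+1}}(\theta+\lambda_k(s),s). \]
So $p_\epsilon|_{S_k}$ is an orientation-preserving diffeomorphism of $\Sigma$ followed by $\iota^{j_{k+1}}$.

The number $S^2$ is the Euler number of the vertical tangent bundle of $p$ along $S$. Near $\mathbf{s}(c)$ this bundle has the nowhere vanishing section $\partial_r$. Over the interior of $\Sigma_+$, the derivative of $\phi$ identifies the bundle with $T\Sigma$, preserving orientation. Over the interior of $\Sigma_-$, the derivative of $\iota\phi$ identifies it with $T\Sigma$, reversing orientation. In both cases $\partial_r$ corresponds to $\partial_\theta$, which is tangent to $c$. By the Poincar\'e--Hopf theorem, a generic extension of $\partial_r$ has $\chi(\Sigma_+)$ zeros over $\Sigma_+$ and $-\chi(\Sigma_-)$ zeros over $\Sigma_-$, counted with sign. Each $S_k$ has the same normal bundle as $S$.
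\end{proof}

\subsection{Bundles with prescribed signature}
We can already answer the question about signatures.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Take $c=c_0$. By \eqref{eq:chi} and Lemma~\ref{lemma:section}, each $S_i \subset X_m$ has trivial normal bundle. Choose $m \geq |k|$ with $2^{m-1} \geq n$, and choose disjoint tubular neighborhoods $\Sigma \times D^2$ of the $S_i$.

Each $p_\epsilon$ has fibers transverse to the $S_i$, so these fibers also define tubular neighborhoods. We now use the uniqueness of tubular neighborhoods. After shrinking the chosen neighborhoods, and precomposing each $p_\epsilon$ with a diffeomorphism isotopic to the identity, we may assume that on the $i$th neighborhood
\[ p_\epsilon(x,w) = h_{\epsilon,i}(x) \]
for some diffeomorphism $h_{\epsilon,i}$ of $\Sigma$.

Baykur and Korkmaz \cite[Section 4]{BK} proved that for all $g \geq 3$ and $h \geq 5$ there is a genus $g$ bundle over a genus $h$ surface that has signature $4$ and a section of self-intersection zero. Let $p_Y \colon Y \to \Sigma$ be such a bundle. We reverse the orientation of its fibers if $k<0$. For $i=1,\dots,|k|$, remove the neighborhood of $S_i$ from $X_m$. In its place, glue a copy of $Y$ minus a fibered neighborhood of the section, using a gluing that covers the identity of $\Sigma$ and respects the orientations of the total spaces.

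Each $p_\epsilon$ extends over the $i$th copy of $Y$ as $h_{\epsilon,i} \circ p_Y$. We obtain $2^{m-1}$ fiberings of the resulting manifold. They are distinct, since the loops in Lemma~\ref{lemma:fiberings} can be homotoped off the neighborhoods. By \eqref{eq:sigX} and Novikov additivity, the signature is $4k$.
\end{proof}

\section{Construction of irreducible bundles} \label{Sec: Irreducible}

From now on we take $c=c_1$, so that $S^2=24$. We first show that marking the section $S$ makes the monodromy of $X$ irreducible. We then pass to a branched cover and prove Theorems~\ref{mainthm1} and~\ref{mainthm3}.

\subsection{The action on the Bass--Serre tree}
Fix a base point $x_0 \in c$. Let $F$ be the fiber of $p$ over $x_0$, let $z=\mathbf{s}(x_0)$, and set $\Gamma=\pi_1(\Sigma,x_0)$ and $G=\pi_1(X,z)$.

Cutting $X$ along $U \times \{0\}$ gives a compact manifold $\overline P$ with interior $P$. The inclusion of $P$ in $\Sigma \times \Sigma$ extends to $\overline P$. It sends the boundary component $r=0^+$ to the diagonal, and the component $r=0^-$ to the graph of $\iota$. Each boundary circle of a fiber of $\overline P \to \Sigma$ is $\pi_1$-injective in that fiber, and so each boundary component of $\overline P$ is $\pi_1$-injective in $\overline P$.

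Thus $G$ is an HNN extension of $\pi_1(\overline P)$ over $\pi_1(U)$. Let $\mathcal T$ be its Bass--Serre tree. The base point determines an edge $\mathbf e$ with stabilizer $\pi_1(U)$. We denote its endpoints by $v_+$ and $v_-$, according to the sign of $r$.

\begin{lemma} \label{lemma:tree}
If $\gamma \in \Gamma$ is not conjugate into $\pi_1(\Sigma_+)$ or $\pi_1(\Sigma_-)$, then no nontrivial power of $\mathbf{s}_\star(\gamma)$ fixes a vertex of $\mathcal T$.
\end{lemma}

\begin{proof}
For $a \in \pi_1(\Sigma_\pm)$, the element $\mathbf{s}_\star(a)$ fixes $v_\pm$. We claim that if it also fixes $\mathbf e$, then $a \in \langle c \rangle$.

Consider the case of $\Sigma_+$. The stabilizer of $v_+$ is $\pi_1(\overline P)$, which maps to $\Gamma \times \Gamma$. This map sends the stabilizer of $\mathbf e$ into the diagonal subgroup, and it sends $\mathbf{s}_\star(a)$ to $(a,\phi_\star a)$. So if $\mathbf{s}_\star(a)$ fixes $\mathbf e$, then $\phi_\star a = a$. By (c), the automorphism $\phi_\star^6$ acts on $\pi_1(\Sigma_+)$ as conjugation by $c^{\pm 1}$. Therefore $a$ commutes with $c$, and so $a \in \langle c \rangle$. The case of $\Sigma_-$ is the same, once we compose the map $\overline P \to \Sigma \times \Sigma$ with $\mathrm{id} \times \iota$. This proves the claim.

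Now $\Gamma$ is the amalgamated product of $\pi_1(\Sigma_+)$ and $\pi_1(\Sigma_-)$ over $\langle c \rangle$. So $\gamma$ is conjugate to a product $a_1a_2 \cdots a_{2\ell}$ with $\ell \geq 1$, whose factors lie alternately in $\pi_1(\Sigma_+) \setminus \langle c \rangle$ and $\pi_1(\Sigma_-) \setminus \langle c \rangle$. Extend the sequence $a_i$ periodically. By the claim, the edges
\[ \mathbf e,\quad \mathbf{s}_\star(a_1)\mathbf e,\quad \mathbf{s}_\star(a_1a_2)\mathbf e,\quad \dots \]
form a ray without backtracking. The element $\mathbf{s}_\star(a_1 \cdots a_{2\ell})$ translates this ray by $2\ell$, and the lemma follows.
\end{proof}

\subsection{Pseudo-Anosov monodromies}
Let $\mu \colon \Gamma \to \MCG(F,z)$ be the monodromy determined by $\mathbf{s}$, and let $\bar\mu \colon \Gamma \to \MCG(F)$ be the result of forgetting $z$.

\begin{proposition} \label{prop:pA}
The monodromy $\bar\mu$ is injective. If $\gamma \in \Gamma$ fills $\Sigma$ and is not freely homotopic to $\iota\gamma$, then $\mu(\gamma)$ is pseudo-Anosov.
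\end{proposition}

\begin{proof}
For each $\gamma$, the class $\bar\mu(\gamma)$ preserves the curve $b$. On $F \setminus b$ it induces the mapping class $\psi(\gamma)$ of $(\Sigma,\{x_0,\iota x_0\})$ that pushes $x_0$ along $\gamma$ while pushing $\iota x_0$ along $\iota\gamma$. Forgetting $\iota x_0$ turns $\psi(\gamma)$ into $\Push(\gamma)$. Since $\Push$ is injective, so is $\bar\mu$.

Now let $\gamma$ be as in the second statement. We first show that $\psi(\gamma)$ is pseudo-Anosov. Suppose that $\psi(\gamma)^k$ fixes an essential curve, with $k \geq 1$. By Kra's theorem, this curve becomes inessential when we forget $\iota x_0$. So it bounds a disk containing both marked points. In the mapping torus of a representative that preserves this disk, the orbits of the two marked points are freely homotopic. Projecting to $\Sigma$, we find that $\gamma^k$ is freely homotopic to $\iota\gamma^k$. By uniqueness of roots, this contradicts our assumption on $\gamma$.

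Every essential curve in $F$ other than $b$ meets $F \setminus b$ in an essential curve or in a finite collection of essential arcs. Since $\psi(\gamma)$ is pseudo-Anosov, it follows that $b$ is the only periodic curve of $\bar\mu(\gamma)$.

Finally, suppose that $\mu(\gamma)^k$ fixes an essential curve $\beta$ in $(F,z)$, with $k \geq 1$. There is only one marked point, so $\beta$ is essential in $F$. It is therefore isotopic to $b$ in $F$. Consider the subgroup
\[ A = \pi_1(F \setminus \beta, z) \subset \pi_1(F,z). \]
It is preserved by $\mu(\gamma)^k$, which means that it is normalized by $\mathbf{s}_\star(\gamma)^k$.

The group $A$ is conjugate to $\pi_1(F \setminus b)$, so it fixes a vertex of $\mathcal T$. The normal subgroup $\pi_1(F)$ meets $\pi_1(U)$ in $\langle t \rangle$, so it meets each edge stabilizer in a cyclic group. Since $A$ is not cyclic, it fixes no edge, and its fixed vertex is unique. Hence $\mathbf{s}_\star(\gamma)^k$ fixes this vertex. But $\gamma$ fills, so it is not conjugate into $\pi_1(\Sigma_\pm)$, and we have contradicted Lemma~\ref{lemma:tree}. Thus no positive power of $\mu(\gamma)$ fixes an essential curve, and $\mu(\gamma)$ is pseudo-Anosov.
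\end{proof}

Loops as in Proposition~\ref{prop:pA} exist. Indeed, $\iota$ reverses the intersection form, so there is an $a \in \Gamma$ whose homology class is not fixed by $\iota$. If $\gamma_0$ fills, then so does $\gamma_0^ka$ for all large $k$, because its geodesic representative follows that of $\gamma_0$ closely for many periods. The homology class of $\gamma_0^ka$ is fixed by $\iota$ for at most one value of $k$.

\subsection{Irreducible bundles with many fiberings}
We now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
Let $f \colon M \to X$ be the cover branched along $S$ that Lemma~\ref{lemma:branched} provides for the subgroup $K=\nu^{-1}(2\Z)$. By that lemma, together with \eqref{eq:sigX} and the equality $S^2=24$, we have
\[ \sigma(M) = -8D(1-d^{-2}) \neq 0. \]
We reverse the orientation of $M$ to make the signature positive.

We begin with property (2). By Proposition~\ref{prop:pA} and Lemma~\ref{lemma:branched}, the lift of $p$ to $M$ has injective monodromy containing a pseudo-Anosov element. By the Centralizer Criterion, the centralizer of each nontrivial element of $\pi_1(M)$ has cohomological dimension at most two. The same then holds in every subgroup of finite index. A second application of the criterion shows that every fibering of every finite cover of $M$ has injective monodromy containing a pseudo-Anosov element.

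We turn to property (1). Since $f$ has nonzero degree, $f_\star\pi_1(M)$ has finite index in $\pi_1(X)$. So the image of $\nu \circ f_\star$ is $m\Z$ for some $m>0$, and $m$ is even by our choice of $K$. Let $M_n$ be the $n$-fold cyclic cover of $M$ corresponding to the preimage of $mn\Z$. The map $f$ lifts to a finite cover
\[ f_n \colon M_n \to X_{mn} \]
branched along the surfaces $S_k$.

By Lemma~\ref{lemma:section} and Section~\ref{sec:branched}, each $p_\epsilon$ with $\epsilon \in E_{mn}$ lifts to a fibering $\widetilde p_\epsilon$ of $M_n$. Its fiber subgroup is the kernel of $(p_\epsilon \circ f_n)_\star$. The image of $(f_n)_\star$ has finite index, so it contains a nontrivial power of each loop in Lemma~\ref{lemma:fiberings}. These kernels are therefore pairwise distinct. We have found $2^{mn-1} \geq 2^n$ fiberings of $M_n$, which completes the proof.
\end{proof}

\subsection{Bundles that are not holomorphic}
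The common sections also let us distinguish the symplectic structures that come from our fiberings.

\begin{proof}[Proof of Theorem~\ref{mainthm3}]
Fix either orientation of $M_n$. For $\epsilon \in E_{mn}$, orient the base of $\widetilde p_\epsilon$ as a cover of $\Sigma$, and orient its vertical tangent bundle $V_\epsilon$ so as to recover the orientation of $M_n$. Thurston's construction \cite{Thurston} gives a symplectic form on $M_n$ with canonical class
\[ K_\epsilon = -e(V_\epsilon) - (p_\epsilon \circ f_n)^\star e(T\Sigma). \]

Let $C_k$ be a component of $f_n^{-1}(S_k)$. It is a cover of $S_k$, say of degree $\ell$, and we orient it accordingly. It is transverse to the fibers of $\widetilde p_\epsilon$. By Lemma~\ref{lemma:section}, it maps to $\Sigma$ with degree $(-1)^{j_{k+1}}\ell$. So its normal bundle is $V_\epsilon|_{C_k}$, with the orientation multiplied by $(-1)^{j_{k+1}}$. It follows that
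\[ K_\epsilon \cdot C_k = (-1)^{j_{k+1}}\left(26\ell - C_k^2\right). \]
Since $C_k^2 = \pm 24\ell/d$, the last factor is positive. Thus $K_\epsilon$ determines the parity of each $j_k$, and hence determines $\epsilon$. This proves the first statement.

Suppose now that some finite cover of $M$ is a complex surface. Let $Z$ be a common finite cover of this surface and of $M_2$, with the complex orientation. Then $Z$ is aspherical, with $\chi(Z)>0$ and $b_1(Z) \geq 4$. By the Enriques--Kodaira classification \cite{BHPV}, it is minimal and of general type. In particular $\chi(Z)+\sigma(Z)>0$, and so
\[ b^+(Z) = \tfrac12\left(\chi(Z)+\sigma(Z)\right)+b_1(Z)-1 > 1. \]
A minimal surface of general type with $b^+>1$ has only two Seiberg--Witten basic classes, namely $\pm K_Z$ \cite{Witten}. On the other hand, the canonical class of any symplectic form on a closed $4$-manifold with $b^+>1$ is a basic class \cite{Taubes}. The forms on $M_2$ pull back to at least four symplectic forms on $Z$ with distinct canonical classes. This is a contradiction.
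\end{proof}

We end by noting a limitation of the construction. Not every nontrivial element of our monodromy groups is pseudo-Anosov. To see this, let $\alpha$ be a nonseparating curve in $\Sigma_+$, and let $\beta$ be a nonseparating curve in one of the six handles of $H$. The torus $\alpha \times \beta$ lies in $P$, is $\pi_1$-injective in $X$, and misses $S$. So $\pi_1(M)$ contains $\Z^2$. Kent and Leininger \cite{KL} have constructed atoroidal surface bundles over surfaces, and we do not know whether such a bundle can have three or more fiberings.

\begin{thebibliography}{99}

\bibitem{AgolCriteria} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{AgolHaken} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{Atiyah} M.~F. Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

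\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Baumslag} G.~Baumslag, \emph{Automorphism groups of residually finite groups}, J. London Math. Soc. \textbf{38} (1963), 117--118.

\bibitem{BK} R.~\.{I}. Baykur and M.~Korkmaz, \emph{Geography of surface bundles over surfaces}, arXiv:2302.06702.

\bibitem{BMIndecomposable} R.~\.{I}. Baykur and D.~Margalit, \emph{Indecomposable surface bundles over surfaces}, J. Topol. Anal. \textbf{5} (2013), 161--181.

\bibitem{BMTorelli} R.~\.{I}. Baykur and D.~Margalit, \emph{Lefschetz fibrations and Torelli groups}, Geom. Dedicata \textbf{177} (2015), 275--291.

\bibitem{Chen} L.~Chen, \emph{The number of fiberings of a surface bundle over a surface}, Algebr. Geom. Topol. \textbf{18} (2018), 2245--2263.

\bibitem{DR} N.~M. Dunfield and D.~Ramakrishnan, \emph{Increasing the number of fibered faces of arithmetic hyperbolic $3$-manifolds}, Amer. J. Math. \textbf{132} (2010), 53--97.

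\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ivanov} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Translations of Mathematical Monographs 115, American Mathematical Society, 1992.

\bibitem{Johnson} F.~E.~A. Johnson, \emph{A rigidity theorem for group extensions}, Arch. Math. \textbf{73} (1999), 81--89.

\bibitem{KL} A.~E. Kent and C.~J. Leininger, \emph{Atoroidal surface bundles}, arXiv:2405.12067.

\bibitem{Kodaira} K.~Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem{Kra} I.~Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. \textbf{146} (1981), 231--270.

\bibitem{LongReid} D.~D. Long and A.~W. Reid, \emph{Finding fibre faces in finite covers}, Math. Res. Lett. \textbf{15} (2008), 521--524.

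\bibitem{Meyer} W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. \textbf{201} (1973), 239--264.

\bibitem{Salter} N.~Salter, \emph{Surface bundles over surfaces with arbitrarily many fiberings}, Geom. Topol. \textbf{19} (2015), 2901--2923; arXiv:1407.2062.

\bibitem{Taubes} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Thurston} W.~P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Witten} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
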